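\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\SP}{\sharp\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Complexity of the Subgraph Component Polynomial]
{The Complexity of the Subgraph Component Polynomial at Every Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subgraph component polynomial $Q(G;x,y)$ counts the vertex sets of a graph by their size and by the number of components they induce. Tittmann, Averbouch and Makowsky proved that it is $\SP$-hard to evaluate at all rational points outside five lines.

We classify every complex point. Evaluation is trivial if $xy(y-1)=0$ and $\SP$-hard otherwise, even for planar bipartite graphs of maximum degree three and arbitrarily large girth, and even for their line graphs.

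We also compute $Q(G;x,y)$ in time $O^*(w^w)$ for tree-width or clique-width $w$. For an integer $y\ge2$ the bounds drop to $O^*((y+1)^w)$ and $O^*((y+2)^w)$, respectively. Under the Primal Pathwidth SETH, the leading constant in each exponent is optimal at every hard point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: The Difficult Points of $Q(G;x,y)$}
Write $k(G)$ for the number of components of a graph $G=(V,E)$. P.~Tittmann, I.~Averbouch and J.A.~Makowsky, \cite{TAM}, introduced the \emph{subgraph component polynomial} and its coefficients
\[
Q(G;x,y)=\sum_{A\subseteq V}x^{|A|}y^{k(G[A])},\qquad Q_j(G;x)=[y^j]\,Q(G;x,y).
\]
For a positive integer $y$, $Q$ is the partition function of the Widom--Rowlinson model. The polynomial $Q_1$ encodes the residual connectedness reliability.

In \cite[Section 9]{TAM} they prove the \emph{Difficult Point Property}: evaluation of $Q$ is $\SP$-hard at each rational point with $x\notin\{0,-1,-2\}$ and $y\notin\{0,1\}$. They leave three questions open. What happens for $x=-1$ and $x=-2$? Is some point hard in general but easy for line graphs? Can their doubly exponential dependence on clique-width be made singly exponential?

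Their proof rests on a theorem of C.~Hoffmann, \cite{Hof}. The rational points with $x=-1$ can in fact be read off from another result in Hoffmann's note, obtained independently by Averbouch, because $Q(L(G);-1,y)$ is the bivariate chromatic polynomial $P(G;1,y)$. Here $L(G)$ is the line graph. These reductions use apex vertices and parallel edges, and preserve neither planarity nor bounded degree.

For positive integers $y$ and $x>0$, the problem belongs to the theory of partition functions with nonnegative weights. See \cite{DG}, \cite{GCD} for bounded degree, and \cite{CT,LM} for planar graphs. Residual connectedness reliability is hard for planar bipartite graphs, \cite{SSS}, and $Q_1$ is studied further in \cite{Mol}. The model for a full classification is the Tutte polynomial, for which see \cite{JVW,Ver}, and \cite{MN} for the dependence on tree-width at integer points. We know of no such classification for $Q$.

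\subsection{A Complete Classification}
For $g\ge3$ let $\cS_g$ be the class of bipartite graphs of maximum degree at most three and girth at least $g$ in which any two vertices of degree three have distance at least $g$. Let $\cP_g$ consist of its planar members. The class $L(\cP_g)$ of their line graphs also consists of planar graphs of maximum degree at most three. We prove the following.
\begin{itemize}
\item
At every $(x,y)\in\mathbb C^2$ with $xy(y-1)\ne0$, evaluation of $Q$ is $\SP$-hard on $\cP_g$ and on $L(\cP_g)$. All other points are trivial. This settles the first two questions (Theorem~\ref{th:main}).
\item
On the same classes, $Q_j(G;x)$ is $\SP$-hard for every $j\ge1$ and $x\ne0$ (Theorem~\ref{th:main}). So is residual connectedness reliability at every fixed nontrivial probability (Corollary~\ref{cor:rel}).
\item
On a class that is closed under topological minors, or defined by finitely many forbidden subgraphs, the nontrivial points are all easy if the class has bounded tree-width, and all hard otherwise (Corollary~\ref{cor:classes}).
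\item
$Q$ can be computed in time $O^*(w^w)$ for tree-width or clique-width $w$. For integers $y\ge2$, time $O^*((y+1)^w)$, respectively $O^*((y+2)^w)$, suffices (Theorem~\ref{th:alg}).
\item
Under the Primal Pathwidth SETH of M.~Lampis, \cite{Lam}, these bounds are tight at every hard point. In particular, under this hypothesis the third question has a negative answer (Theorem~\ref{th:lower}).
\end{itemize}

All the lower bounds come from one universality property: each nontrivial evaluation of $Q$ simulates every spin system with the same symmetry (Theorem~\ref{th:sim}). Its proof uses interpolation in the tradition of \cite{JVW,Vad}. The idea of extrapolating from long paths to paths of length zero is taken from \cite{DG,GCD}.

\subsection*{Outline of the paper}
Section~\ref{se:part} writes $Q(G;x,y)$ and $Q(L(G);x,y)$ as partition functions for arbitrary $y$. Section~\ref{se:univ} proves the universality property, and Section~\ref{se:eval} derives the dichotomy. Section~\ref{se:param} treats tree-width and clique-width. Open problems are collected in Section~\ref{se:conclu}.

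\section{Partition Functions}\label{se:part}

\subsection{Conventions}
Graphs are finite and simple. Hardness refers to polynomial time Turing reductions, and $O^*$ hides a factor polynomial in the input size. We write $(y)_j=y(y-1)\cdots(y-j+1)$. The point $(x,y)$ is fixed, and elements of the ring $\mathbb Q[x,y]$ are written as rational polynomials in normal form modulo the relations between $x$ and $y$.

For lower bounds it suffices to consider algebraic points. Indeed, let $x\ne0$. By \cite[Proposition 5.23]{AM} there is a nonzero $h\in\mathbb Q[y]$ such that every homomorphism $\mathbb Q[y]\to\overline{\mathbb Q}$ that does not annihilate $h$ extends to a homomorphism on $\mathbb Q[x,y]$ that does not annihilate $x$. Send $y$ to itself if it is algebraic, and otherwise to a negative integer that is not a root of $h$. The image $(x',y')$ of $(x,y)$ is algebraic. Applying the homomorphism turns $Q(G;x,y)$ into $Q(G;x',y')$ and $Q_j(G;x)$ into $Q_j(G;x')$. The hypotheses of all our lower bounds pass from $(x,y)$ to $(x',y')$.

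Until the end of Section~\ref{se:univ} we therefore fix algebraic numbers
\[
x\ne0,\qquad y\ne1,
\]
and put $K=\mathbb Q(x,y)\subseteq\mathbb C$. The value $y=0$ is allowed. We also fix $g\ge3$.

\subsection{Networks}
Suppose for the moment that $y\ge2$ is an integer, and call $0,1,\dots,y$ \emph{colors}. An \emph{interaction} is a matrix $F$, indexed by the colors, that is invariant under permutations of the nonzero colors. We identify it with the vector
\[
(F_{00},F_{01},F_{10},F_{11},F_{12})\in K^5.
\]
A \emph{network} $N$ is a loopless directed multigraph with an interaction $F^e$ on each edge $e$ and a \emph{weight} $(a^v_0,a^v_1)\in K^2$ on each vertex $v$. Its partition function is
\[
Z(N)=\sum_{\sigma:V(N)\to\{0,\dots,y\}}\ \prod_v a^v_{\min(\sigma(v),1)}\prod_{e=(u,v)}F^e_{\sigma(u)\sigma(v)}.
\]
We write $Z_v(N)$ for the part of this sum with $\sigma(v)=1$.

A summand depends only on the set of vertices of color $0$ and on the partition of the other vertices into color classes. A partition with $j$ classes arises from $(y)_j$ colorings. If $i$ of the classes have prescribed colors, it arises from $(y-i)_{j-i}$ colorings. Hence these sums are polynomials in $y$, the weights and the interactions. \emph{We use these polynomials as the definition for arbitrary $y$.}

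A polynomial identity that holds for all large integers $y$ holds for every $y$, and we use this throughout. For instance, matrix multiplication makes $K^5$ an associative algebra with unit $I=(1,0,0,1,0)$ for every $y$.

\subsection{Two Models}
We regard a graph as a network by giving each vertex the weight $\omega=(\omega_0,\omega_1)$ and each edge the interaction $M$, in one of two ways:
\[
\begin{array}{lll}
\text{(V)}&\omega=(1,x),&M=(1,1,1,1,0);\\[2pt]
\text{(E)}&\omega=(1-y,1),&M=(1,1,1,1+x,1).
\end{array}
\]
Put $W=(\omega_0,0,0,\omega_1,0)$ and $T=MW$. Statements about graphs refer to both models unless one is named.

\begin{proposition}\label{prop:models}
\begin{enumerate}
\item[(1)] $Z(G)=Q(G;x,y)$ in model (V), and $Z(G)=Q(L(G);x,y)$ in model (E).
\item[(2)] $M$ and $W$ are invertible.
\item[(3)] $yZ_v(G)=Z(G)-\omega_0Z(G-v)$. For $y=0$,
\[
Z_v(G)=\begin{cases}Q_1(G;x)-Q_1(G-v;x)&\text{in (V)},\\
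Q_1(L(G);x)-Q_1(L(G-v);x)+1&\text{in (E)}.\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In (V), let $A$ be the set of vertices of nonzero color. Each component of $G[A]$ must be monochromatic, as in \cite[Section 4.2]{TAM}. In (E), expand $\prod_{uv\in E}(1+x[\sigma(u)=\sigma(v)\ne0])$ over the sets $A\subseteq E$. An isolated vertex of $(V,A)$ contributes $(1-y)+y=1$, and every other component contributes $y$.

(2) The claim for $W$ is clear. For an integer $y\ge2$, split $K^{y+1}$ into the span of $e_0$ and $e_1+\dots+e_y$, and the span of the differences $e_i-e_j$ with $i,j\ge1$. On these subspaces $M$ acts as a matrix $B$ and as a scalar $s$, where
\[
\text{(V)}\quad B=\begin{pmatrix}1&y\\1&1\end{pmatrix},\ s=1;\qquad
\text{(E)}\quad B=\begin{pmatrix}1&y\\1&x+y\end{pmatrix},\ s=x.
\]
So $(M-sI)(M^2-(\operatorname{tr}B)M+(\det B)I)=0$ for every $y$. The number $s\det B$ equals $1-y$ or $x^2$, and is nonzero.

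(3) A vertex of color $0$ contributes $1$ on each incident edge, which gives the identity. For $y=0$, compare the coefficients of $y$ in it and use $Q_0=1$.
\end{proof}

A \emph{gadget} $\Gamma$ is a connected graph with an ordered pair of distinct \emph{terminals}. Its interaction $\Phi(\Gamma)$ has as its $(i,j)$ entry the partition function with the terminals colored $i,j$ and their weights omitted. Replacing an edge with interaction $\Phi(\Gamma)$ by a copy of $\Gamma$ changes neither $Z$ nor $Z_v$. A path of length $\ell$ has interaction $T^\ell W^{-1}$.

\section{The Universality of a Single Evaluation}\label{se:univ}

\subsection{Changing a Vertex Weight}
For a rooted graph $R$ and $i\in\{0,1\}$, let $z_i(R)$ be the partition function with the root colored $i$ and its weight omitted. Attaching $R$ by its root to a vertex multiplies the weight of that vertex coordinatewise by $(z_0,z_1)$.

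\begin{lemma}\label{lem:weight}
There is a connected planar bipartite rooted graph $R$ such that $z_0z_1\ne0$ and $z_1/z_0$ is not a root of unity.
\end{lemma}

\begin{proof}
Let $\mathcal R\subseteq K\cup\{\infty\}$ be the set of ratios $z_1/z_0$ of connected planar bipartite rooted graphs with $(z_0,z_1)\ne(0,0)$. A single vertex gives $1\in\mathcal R$. Identifying roots shows that $\mu=\mathcal R\setminus\{0,\infty\}$ is closed under multiplication. Adding a new root adjacent to the old one shows that $\mathcal R$ is closed under the invertible M\"obius map
\[
f(r)=\frac{1+xr}{1+xyr}\quad\text{in (V)},\qquad
f(r)=\frac{u+(x+y)r}{u+yr}\quad\text{in (E)},
\]
where $u=1-y\ne0$.

Suppose that $\mu$ consists of roots of unity. As $K$ is a number field, $\mathcal R$ is then finite, $\mu$ is a group, and $f$ permutes $\mathcal R$. Put $b=1+x$. Below, $K_{2,m}$ is rooted in its side of size two.

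\emph{Case 1: $x=-1$.}
On the two subspaces in the proof of Proposition~\ref{prop:models}, $T$ acts as $B\operatorname{diag}(\omega_0,\omega_1)$ and as $s\omega_1=-1$. In both models the former has trace $0$ and determinant $-u$, so its square is the scalar $u$. For integers $y\ge2$ this gives $(T^{2n})_{11}=1+(u^n-1)/y$. Thus, for every $y$,
\[
(T^{2n})_{00}=u^n,\qquad (T^{2n})_{11}=-(u+u^2+\dots+u^{n-1}).
\]
The cycle $C_{2n}$, $n\ge2$, has $z_i=(T^{2n})_{ii}/\omega_i$, and hence the ratio
\[
r_n=-\frac{\omega_0}{\omega_1}\bigl(u^{-1}+\dots+u^{-(n-1)}\bigr).
\]
Two of these ratios coincide, so $u$ is a root of unity different from $1$.

In (V) we have $r_2=1/u$ and $f(r_2)=(u-1)/(2u-1)$. Its modulus lies strictly between $0$ and $1$, because $|2u-1|^2-|u-1|^2=3-2\operatorname{Re}u>0$. In (E) we have $r_2=-1$ and $f(r_2)=2u/(2u-1)\in\mu$. Its inverse $1-1/(2u)$ is not an algebraic integer. Both conclusions contradict the assumption on $\mu$.

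\emph{Case 2: $x\ne-1$, model (E).}
Here $b=f(1)$ is a root of unity different from $1$, so $|2b-1|>1$. We have $MWM=(1,b,b,b^2,2b-1)$. Whenever $b^m=1$, the graph $K_{2,m}$ therefore has
\[
z_0=1,\qquad z_1=1+u-u(2b-1)^m.
\]
This gives infinitely many ratios, a contradiction.

\emph{Case 3: $x\ne-1$, model (V).}
Put $a=1+xy\ne b$. Then $MWM=(a,b,b,b,1)$, and $K_{2,m}$ has
\[
z_0=a^m+(a-1)b^m,\qquad z_1=b^{m+1}+a-b.
\]
If $a=0$, the ratios are $b^{1-m}-b$, so $b$ is a root of unity. If $a\ne0$, then $\zeta=b/a=f(1)$ is a root of unity different from $1$. For $\zeta^m=1$ the ratio is $\zeta+(1-\zeta)a^{-m}$, so $a$, and again $b$, is a root of unity.

Since $f(-1/x)=0$, $f(0)=1$, and $f$ permutes $\mathcal R$, we have $-1/x\in\mu$. Thus $|x|=|1+x|=1$. So $x$ is a primitive third root of unity, and $-1/x$ has order six. Consequently $f(t/x)=(1+t)/(1+yt)$ lies in $\mathcal R$ for all sixth roots of unity $t$. For at least four of them this value is neither $0$ nor $\infty$, and so has modulus $1$. These $t$ satisfy
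\[
2\operatorname{Re}\bigl((y-1)t\bigr)=1-|y|^2.
\]
As $y\ne1$, this is the equation of a line, which meets the unit circle at most twice. This contradiction completes the proof.
\end{proof}

\subsection{Weighted Paths}
Put $D(t)=(1,0,0,t,0)$ and
\[
\Psi(t_1,t_2,t_3,t_4)=D(t_1)\,M\,D(t_2)\,M\,D(t_3)\,M\,D(t_4).
\]
A \emph{form} is a homogeneous polynomial on $K^5$.

\begin{lemma}\label{lem:dense}
If $P$ is a nonzero form, then $P(\Psi(t_1,t_2,t_3,t_4))$ is a nonzero polynomial.
\end{lemma}

\begin{proof}
With $C=MD(t_2)MD(t_3)M$ we have
\[
\Psi=(C_{00},\ t_4C_{01},\ t_1C_{10},\ t_1t_4C_{11},\ t_1t_4C_{12}).
\]
Put $e=t_2+t_3$ and $p=t_2t_3$. In (V), summation over the two inner vertices gives
\begin{gather*}
C_{00}=1+y(e+p),\qquad C_{10}=1+t_2+yt_3+p,\qquad C_{01}=1+yt_2+t_3+p,\\
C_{12}=1+e,\qquad C_{11}=C_{12}+p.
\end{gather*}
In (E), put $\alpha=xt_2(1+(x+y)t_3)$ and $\beta=xt_3(1+(x+y)t_2)$. Expansion over the subsets of the three edges gives
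\begin{gather*}
C_{00}=(1+yt_2)(1+yt_3)+xyp,\qquad C_{10}=C_{00}+\alpha,\qquad C_{01}=C_{00}+\beta,\\
C_{12}=C_{00}+\alpha+\beta+x^2p,\qquad C_{11}=C_{12}+x^3p.
\end{gather*}
In both models $C_{11}-C_{12}=s^3p$ and $C_{01}C_{10}-C_{00}C_{12}=s^3ph$, where $h=e+p+3-3y+y^2$ in (V) and $h=e+(x+y)p$ in (E).

Let $\mathbb F$ be the field generated over $K$ by the quotients of the last four coordinates of $\Psi$ by the first. It contains
\[
J_1=\frac{\Psi_{11}-\Psi_{12}}{\Psi_{12}}=\frac{s^3p}{C_{12}},\qquad
J_2=\frac{\Psi_{01}\Psi_{10}-\Psi_{00}\Psi_{12}}{\Psi_{00}(\Psi_{11}-\Psi_{12})}=\frac{h}{C_{00}}.
\]
On the line $t_3=0$ we have $\partial J_1/\partial t_2=0$ and $\partial J_1/\partial t_3=s^3t_2/C_{12}\not\equiv0$. On this line
\[
J_2=\frac{t_2+3-3y+y^2}{yt_2+1}\quad\text{in (V)},\qquad J_2=\frac{t_2}{yt_2+1}\quad\text{in (E)}.
\]
These M\"obius maps have determinants $(1-y)^3$ and $1$, so they are not constant. Hence the Jacobian of $J_1,J_2\in K(t_2,t_3)$ is nonzero, and $J_1,J_2$ are algebraically independent.

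The field $\mathbb F$ also contains $t_1C_{10}/C_{00}$ and $t_4C_{01}/C_{00}$, so it has transcendence degree four. Its four generators are therefore algebraically independent, which is the claim.
\end{proof}

\subsection{Gadgets of Maximum Degree Three}
Call a gadget \emph{sparse} if it lies in $\cP_g$ and its terminals
\begin{itemize}
\item have degree one, and lie on a common face and on the same side of the bipartition;
\item have distance at least $g$ from each other and from all vertices of degree three.
\end{itemize}

\begin{proposition}\label{prop:gadgets}
Given $d\ge1$, one can compute in time polynomial in $d$ a list of sparse gadgets, with their interactions, such that no nonzero form of degree $d$ vanishes on all these interactions. The gadgets come with path decompositions whose width is bounded independently of $d$.
\end{proposition}

\begin{proof}
Fix $R$ as in Lemma~\ref{lem:weight}. For $\mathbf n\in\{1,\dots,d+1\}^4$, take a path of length six with its ends as terminals, and attach $n_i$ copies of $R$ to its $i$th inner vertex, $1\le i\le4$. Call the result $\Gamma_{\mathbf n}$. Its interaction is a nonzero multiple of
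\[
M\,\Psi(t_1,t_2,t_3,t_4)\,MWM,\qquad t_i=\frac{\omega_1}{\omega_0}\Bigl(\frac{z_1}{z_0}\Bigr)^{n_i}.
\]
Let $P$ be a nonzero form of degree $d$. By Lemma~\ref{lem:dense} and the invertibility of $M$ and $W$, the polynomial $P(M\Psi MWM)$ is nonzero. It has degree at most $d$ in each $t_i$, and each $t_i$ takes $d+1$ distinct values. So $P(\Phi(\Gamma_{\mathbf n}))\ne0$ for some $\mathbf n$.

We now make each $\Gamma_{\mathbf n}$ sparse. Draw it in the plane with the copies of $R$ side by side above the path. Split each nonterminal vertex into a path having one vertex for each incident edge, in their cyclic order. At a vertex of the main path, begin with the incoming edge of that path and end with the outgoing edge. Call the new edges \emph{links}. The resulting graph $\Gamma'_{\mathbf n}$ is planar, has maximum degree three, and has $m=O(d)$ edges. It is a chain of pieces of bounded size in which consecutive pieces are joined by one edge. Hence it and all its subdivisions have bounded path-width.

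For $\ell\ge1$, obtain $\Gamma_{\mathbf n,\ell}$ from $\Gamma'_{\mathbf n}$ by turning each link into a path of length $2g\ell$ and each other edge into a path of length $2g\ell+1$. The bipartition of $\Gamma_{\mathbf n}$ extends to this graph, so it is a sparse gadget.

Orient $\Gamma'_{\mathbf n}$ arbitrarily. For $X\in K^5$, let $\Theta(X)$ be the interaction between its terminals when the links carry $XW^{-1}$ and the other edges carry $XM$. The coordinates of $\Theta$ are forms of degree $m$. With $S=T^{2g}$ we have
\[
\Theta(S^\ell)=\Phi(\Gamma_{\mathbf n,\ell}),\qquad \Theta(I)=\Phi(\Gamma_{\mathbf n}).
\]
The second equation holds because the diagonal interaction $W^{-1}$ forces all copies of a split vertex to have the same color, and cancels all but one of their weights.

The space of forms of degree $dm$ has dimension $\nu=\binom{dm+4}{4}$. On it, the linear map $H(X)\mapsto H(SX)$ is invertible. By the Cayley--Hamilton theorem, the identity map is a linear combination of the first $\nu$ positive powers of this map. Apply this to $P\circ\Theta$ and evaluate at $I$. It follows that $P(\Phi(\Gamma_{\mathbf n}))$ is a linear combination of the numbers $P(\Phi(\Gamma_{\mathbf n,\ell}))$, $1\le\ell\le\nu$.

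Thus the gadgets $\Gamma_{\mathbf n,\ell}$ with $1\le\ell\le\nu$ form the required list. Their number and size are polynomial in $d$. Their interactions have polynomial bit size, and are computed by multiplying along the chain of pieces.
\end{proof}

\subsection{Simulating Arbitrary Networks}

\begin{theorem}[Universality]\label{th:sim}
Fix a finite set $\mathcal F\subseteq K^5$. Let $N$ be a network in which all weights equal $\omega$, and let $E'$ be a set of edges whose interactions lie in $\mathcal F$. In polynomial time one can compute numbers $\gamma_i\in K$ and networks $N_i$ with
\[
Z(N)=\sum_i\gamma_iZ(N_i),\qquad Z_v(N)=\sum_i\gamma_iZ_v(N_i)\quad(v\in V(N)).
\]
Each $N_i$ arises from $N$ by replacing all edges of $E'$ with sparse gadgets of bounded path-width.
\end{theorem}

\begin{proof}
Let $F\in\mathcal F$ occur on $d\ge1$ edges of $E'$. For $X\in K^5$, let $X^{(d)}$ be the vector of its $\binom{d+4}{4}$ monomials of degree $d$. The vectors $\Phi(\Gamma)^{(d)}$ of the gadgets in Proposition~\ref{prop:gadgets} span the whole space. Solving a linear system of polynomial size gives
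\[
F^{(d)}=\sum_\Gamma\gamma_\Gamma\,\Phi(\Gamma)^{(d)}.
\]
Both $Z(N)$ and $Z_v(N)$ are forms of degree $d$ in the common interaction of these $d$ edges. So they equal the same linear combination of the values obtained by replacing all $d$ edges with $\Gamma$. Repeat this for each of the boundedly many $F\in\mathcal F$.
\end{proof}

\begin{corollary}\label{cor:sim}
Let $N$ be a network without isolated vertices, with weights and interactions from fixed finite sets, and let $v\in V(N)$. In polynomial time one can compute numbers $\gamma_i$, graphs $G_i\in\cS_g$ and vertices $v_i$ with
\[
Z(N)=\sum_i\gamma_iZ(G_i),\qquad Z_v(N)=\sum_i\gamma_iZ_{v_i}(G_i).
\]
Either one of the following can be required in addition.
\begin{enumerate}
\item[(1)] If $N$ is planar, then $G_i\in\cP_g$.
\item[(2)] If $N$ is given with a path decomposition of width $p$, then the $G_i$ come with path decompositions of width $p+O(1)$.
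\end{enumerate}
\end{corollary}

\begin{proof}
Split every vertex into a path with one copy for each incident edge, and put $I$ on the new edges. Give one copy the old weight and the others the weight $(1,1)$. Each copy meets exactly one old edge. Since $\omega_0\omega_1\ne0$, we can change all weights to $\omega$ and compensate by multiplying the old interactions on both sides by diagonal ones. This preserves $Z$, and preserves $Z_v$ if any copy of $v$ takes the role of $v$. The interactions still come from a fixed finite set.

Apply Theorem~\ref{th:sim} to all edges. The resulting graphs are bipartite, with all terminals on one side, and lie in $\cS_g$. For (1), order the copies of each vertex according to a plane embedding.

For (2), sort the edges of $N$ by the first bag containing both ends, and order the copies accordingly. While the edges are processed in this order, call a vertex \emph{active} if it has both a processed and an unprocessed edge. All active vertices lie in the bag of the last processed edge, so there are at most $p+1$ of them. Form bags from the latest copies of the active vertices and the two ends of the next edge. This is a path decomposition of width at most $p+2$. Inserting the gadgets one at a time adds a constant.
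\end{proof}

\section{Complexity of Evaluation}\label{se:eval}

\subsection{The Dichotomy}

\begin{theorem}\label{th:main}
Let $(x,y)\in\mathbb C^2$ and $g\ge3$.
\begin{enumerate}
\item[(1)] If $xy(y-1)=0$, then $Q(-;x,y)$ is computable in polynomial time.
\item[(2)] Otherwise $Q(-;x,y)$ is $\SP$-hard on $\cP_g$ and on $L(\cP_g)$.
\item[(3)] If $x\ne0$ and $j\ge1$, then $Q_j(-;x)$ is $\SP$-hard on $\cP_g$ and on $L(\cP_g)$.
\end{enumerate}
\end{theorem}

We reduce from two classical problems.

\begin{theorem}[Vadhan \cite{Vad}; Vertigan \cite{Ver}]\label{th:known}
Counting the independent sets of a planar graph is $\SP$-hard. So is counting the connected spanning subgraphs of a connected planar graph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For (1), $Q(G;x,y)=1$ if $xy=0$, and $Q(G;x,1)=(1+x)^{|V|}$. For the other parts we may assume that the point is algebraic. Model (V) will give the statements for $\cP_g$, and model (E) those for $L(\cP_g)$.

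(2) Let $H$ be a planar graph, without loss of generality with no isolated vertices. Give its vertices the weight $(1,1/y)$ and its edges the interaction $(1,1,1,0,0)$. The vertices of nonzero color must form an independent set $A$, and each such set contributes $y^{|A|}y^{-|A|}=1$. So the partition function counts the independent sets of $H$. Apply Corollary~\ref{cor:sim}(1), Proposition~\ref{prop:models}(1) and Theorem~\ref{th:known}.

(3) Let $H$ be a connected planar graph with at least one edge. Form a network $N$ by giving its vertices the weight $(0,1)$ and its edges the interaction $(1,1,1,2,1)$. Expansion over edge sets gives
\[
Z_v(N)=\sum_{A\subseteq E(H)}y^{k((V(H),A))-1}.
\]
At $y=0$ this counts the connected spanning subgraphs of $H$. Apply Corollary~\ref{cor:sim}(1) and Proposition~\ref{prop:models}(3) with $y=0$. Since $\cP_g$ is closed under vertex deletion, this proves the claim for $Q_1$.

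Both $\cP_g$ and $L(\cP_g)$ are closed under adding an isolated vertex, which multiplies $Q$ by $1+xy$. Hence
\[
\sum_{i=0}^{j-1}(-1)^{j-1-i}\binom{j-1}{i}Q_j(G\sqcup iK_1;x)=x^{j-1}Q_1(G;x),
\]
and $Q_1$ reduces to $Q_j$.
\end{proof}

\subsection{Random Subgraphs}
Keep each vertex of $G$ independently with probability $p$. The kept vertices induce exactly $j$ components with probability
\[
P_j(G)=(1-p)^{|V|}\,Q_j\bigl(G;p/(1-p)\bigr).
\]
For $j=1$ this is the residual connectedness reliability. Theorem~\ref{th:main}(3) gives:

\begin{corollary}\label{cor:rel}
For all fixed rational $p\in(0,1)$, $j\ge1$ and $g\ge3$, computing $P_j(G)$ is $\SP$-hard on $\cP_g$ and on $L(\cP_g)$.
\end{corollary}

\subsection{Other Classes of Graphs}
Hardness on every $\cP_g$ decides the problem on many other classes, by a standard argument, cf.\ \cite{Joh}.

\begin{corollary}\label{cor:classes}
Let $\mathcal C$ be closed under topological minors, or defined by finitely many forbidden subgraphs, and let $xy(y-1)\ne0$. Then $Q(-;x,y)$ is computable in polynomial time on $\mathcal C$ if $\mathcal C$ has bounded tree-width, and is $\SP$-hard on $\mathcal C$ otherwise.
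\end{corollary}

\begin{proof}
The first claim is in \cite[Section 9.2]{TAM}. Suppose that $\mathcal C$ contains no $\cP_g$. By Theorem~\ref{th:main}, it suffices to show that $\mathcal C$ then has bounded tree-width.

We first find a planar graph $H$ of maximum degree at most three that is a topological minor of no member of $\mathcal C$. In the first case, take any $H\in\cP_3\setminus\mathcal C$. In the second, take $g\ge3$ larger than the order of every forbidden graph. Some forbidden graph $H$ lies in $\cP_g$. Its components are then paths and subdivided claws, so every subdivision of $H$ contains $H$.

For such $H$, containment as a minor and as a topological minor coincide. A class excluding a planar minor has bounded tree-width, \cite{RS}.
\end{proof}

\section{Parameterized Complexity}\label{se:param}

A \emph{$w$-expression}, \cite{CO}, builds a graph with vertex labels $1,\dots,w$ from single vertices. Its operations are disjoint union, relabeling $i$ as $j$, and adding all edges between two different label classes. The clique-width is the least possible $w$. A path decomposition of width $w$ yields a $(w+2)$-expression: use a private label for each vertex of the current bag and one label for all finished vertices.

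\subsection{Algorithms}
For an integer $y\ge2$, let $\Lambda=\{0,1,\dots,y,*\}$ be the lattice with least element $0$, greatest element $*$, and $1,\dots,y$ incomparable. The \emph{state} of a set of colored vertices is the least upper bound of their colors. Call a coloring \emph{valid} if no edge joins two different nonzero colors.

Joining two sets with states $\alpha,\beta$ completely preserves validity exactly when $\alpha=0$, or $\beta=0$, or $\alpha=\beta\ne*$. The indicator of this condition is
\begin{equation}\label{eq:Omega}
\begin{split}
\Omega(\alpha,\beta)={}&[\alpha\le0]+[\beta\le0]-[\alpha\le0][\beta\le0]\\
&+\sum_{c=1}^y\bigl([\alpha\le c]-[\alpha\le0]\bigr)\bigl([\beta\le c]-[\beta\le0]\bigr).
\end{split}
\end{equation}
For $y=2$, states of this kind are familiar from cut-and-count algorithms, cf.\ \cite{HK}.

\begin{theorem}\label{th:alg}
Let $G$ be given with a tree decomposition of width $w$ or with a $w$-expression.
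\begin{enumerate}
\item[(1)] For a fixed integer $y\ge2$, the polynomial $Q(G;x,y)\in\mathbb Z[x]$ can be computed in time $O^*((y+1)^w)$ in the first case and $O^*((y+2)^w)$ in the second.
\item[(2)] In both cases the bivariate polynomial can be computed in time $O^*(w^w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We must count valid colorings, with a factor $x$ for each vertex of nonzero color. For tree-width we use the usual dynamic program on a nice tree decomposition, with one entry for each coloring of a bag.

For a subexpression and $\tau\in\Lambda^w$, let $f(\tau)$ be the weighted number of valid colorings in which each label class $i$ has state at most $\tau_i$.
\begin{itemize}
\item For a single vertex with label $i$, $f(\tau)$ is $1$ if $\tau_i=0$, is $1+xy$ if $\tau_i=*$, and is $1+x$ otherwise.
\item For a disjoint union, the tables are multiplied entrywise.
\item After relabeling $i$ as $j$, the entry at $\tau$ is the old entry with $\tau_i$ replaced by $\tau_j$.
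\item Adding the edges between classes $i$ and $j$ multiplies the contribution of each coloring by \eqref{eq:Omega}. Since $[\alpha\le\tau_i][\alpha\le c]=[\alpha\le\tau_i\wedge c]$, the new entry is a signed sum of $O(y)$ old entries.
\end{itemize}
The answer is $f(*,\dots,*)$.

(2) Let $n=|V|$. Run these algorithms for $y=2,\dots,n+2$ and interpolate. All tables are invariant under permutations of the nonzero colors. So we store only the indices in which the colors from $\{1,\dots,y\}$, in order of first appearance, are $1,2,3,\dots$. There are at most $(w+2)^{w+1}=O^*(w^w)$ of these. Each entry has polynomial bit size and is computed from $O(n)$ earlier entries.
\end{proof}

\subsection{Lower Bounds}
The \emph{primal graph} of a system of constraints joins two variables if they occur in a common constraint. The \emph{Primal Pathwidth SETH}, or pw-SETH, \cite{Lam}, states that for no $\varepsilon>0$ can 3-SAT be solved in time $O^*((2-\varepsilon)^p)$, given a path decomposition of width $p$ of the primal graph. To our knowledge this hypothesis is open. We do not use the Exponential Time Hypothesis, whose refutation was announced in 2026, see \cite{MIT}.

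\begin{theorem}\label{th:lower}
Assume pw-SETH. Let $(x,y)\in\mathbb C^2$ with $x\ne0$, and let $0<\varepsilon<1$.
\begin{enumerate}
\item[(1)] If $y\notin\{0,1,2,\dots\}$, then $Q(-;x,y)$ cannot be evaluated in time $O^*(w^{(1-\varepsilon)w})$, given either a path decomposition of width $w$ or a $w$-expression. The same holds for $Q_1(-;x)$.
\item[(2)] If $y\ge2$ is an integer, then $Q(-;x,y)$ cannot be evaluated in time $O^*((y+1-\varepsilon)^w)$, given a path decomposition of width $w$.
\item[(3)] If $y\ge2$ is an integer, then $Q(-;x,y)$ cannot be evaluated in time $O^*((y+2-\varepsilon)^w)$, given a $w$-expression.
\end{enumerate}
Parts (1) and (2) hold even on $\cS_g$, for every $g\ge3$.
\end{theorem}

We need one known result, and a lemma that turns constraints into networks.

\begin{theorem}[Lampis \cite{Lam}]\label{th:lampis}
Let $q\ge3$ and $\varepsilon>0$. If $q$-colorability can be decided in time $O^*((q-\varepsilon)^p)$, given a path decomposition of width $p$, then pw-SETH fails.
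\end{theorem}

\begin{lemma}\label{lem:csp}
Let $q\ge1$ and $U\neq\emptyset$. Let $f_1,\dots,f_m$ be functions of $\tau:U\to\{0,\dots,q\}$, each depending on boundedly many variables and taking values in a fixed finite subset of $K$. In time polynomial in $q+m+|U|$ one can construct a network $N$ without isolated vertices, containing $U$ and a vertex $c_1$, such that
\[
Z(N)=yZ_{c_1}(N),\qquad Z_{c_1}(N)=(y-1)_{q-1}\sum_\tau\prod_if_i(\tau).
\]
Its weights and interactions come from fixed finite sets. A path decomposition of width $p$ of the primal graph yields one of width at most $p+q+2$ for $N$.
\end{lemma}

\begin{proof}
Each $f_i$ is a product of factors of the form
\begin{equation}\label{eq:factor}
1+\lambda\prod_{(v,a)\in A}[\tau(v)\ne a],\qquad A\subseteq U\times\{0,\dots,q\}.
\end{equation}
Indeed, take one factor with $\lambda=f_i(\mathbf a)-1$ for each tuple $\mathbf a$ of arguments, and use $[\tau(v)=a]=\prod_{b\ne a}[\tau(v)\ne b]$. For each $v\in U$ add the factor with $\lambda=-1$ and $A=\{v\}\times\{0,\dots,q\}$. It equals $1$ if $\tau(v)\in\{0,\dots,q\}$, and $0$ for any other color.

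The vertices of $U$ have weight $(1,1)$. Add a \emph{palette} $c_1,\dots,c_q$ of vertices of weight $(0,1)$, and require their colors to be pairwise different. For each factor \eqref{eq:factor}, add a vertex $z$ of weight $(1,\lambda)$, and require $\sigma(z)\in\{0,\sigma(c_1)\}$. For each $(v,0)\in A$, require that $\sigma(z)=0$ or $\sigma(v)\ne0$. For each $(v,a)\in A$ with $a\ne0$, add a vertex $z'$ of weight $(1,1)$, and require that
\begin{itemize}
\item $\sigma(z')\in\{0,\sigma(c_a)\}$;
\item $\sigma(z')=0$ if and only if $\sigma(z)=0$;
\item $\sigma(z')=0$ or $\sigma(z')\ne\sigma(v)$.
\end{itemize}
Each requirement concerns two vertices and is invariant under permutations of the nonzero colors. So it is an edge with an interaction in $\{0,1\}^5$.

Let $y\ge\max(q,2)$ be an integer. The palette has $(y)_q$ colorings, of which $(y-1)_{q-1}$ have $\sigma(c_1)=1$. By symmetry assume $\sigma(c_a)=a$ for all $a$. Summing over $z$ and its vertices $z'$ then gives exactly \eqref{eq:factor} with $\tau=\sigma|_U$. This proves the two identities for such $y$, and hence for all $y$.

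For the decomposition, put the palette in every bag. For each factor, repeat a bag containing its variables, with $z$ and one vertex $z'$ at a time added.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We may assume that the point is algebraic, and we use model (V).

(1) For $Q_1$ put $y=0$. Then $(y-1)_{q-1}\ne0$ for all $q\geq1$ in both cases. Let $\varphi$ be a 3-CNF formula with a path decomposition of width $p$. We may assume that $p$ is large and that variables are introduced one at a time. We pack Boolean variables into larger ones in the usual way, cf.\ \cite{Lam}.

Assign to each variable one of $p+1$ slots, so that variables in a common bag get different slots. Put
\[
b=\Bigl\lfloor\log_2\frac{p}{(\log_2p)^2}\Bigr\rfloor,\qquad q=2^b-1,\qquad r=\Bigl\lceil\frac{p+1}{b}\Bigr\rceil.
\]
Group the slots into $r$ registers of $b$ bits, padding the last one. As we sweep through the decomposition, each register has a \emph{current} variable with values in $\{0,1\}^b$, which we identify with $\{0,\dots,q\}$.

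When a variable of $\varphi$ is introduced, create a new current variable for its register. Require it to agree with the previous one outside the slot concerned. For each clause, at one bag containing all its variables, require the at most three relevant current variables to satisfy it. A slot keeps its value while its variable stays in the bags. So this system is satisfiable if and only if $\varphi$ is. The sweep gives a path decomposition of its primal graph of width at most $r$.

By Lemma~\ref{lem:csp} we obtain a network with $Z_{c_1}(N)\ne0$ if and only if $\varphi$ is satisfiable. By Corollary~\ref{cor:sim}(2) and Proposition~\ref{prop:models}(3), this number is computed from polynomially many values of $Q$, or of $Q_1$ when $y=0$. The queried graphs lie in $\cS_g$ and have polynomial size. They come with path decompositions, and hence expressions, of width
\[
w\le r+q+O(1)=(1+o(1))\frac{p}{\log_2p}.
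\]
Thus $w^{(1-\varepsilon)w}\le2^{(1-\varepsilon+o(1))p}$, and an algorithm as in (1) would refute pw-SETH.

(2) Let $H$ have no isolated vertices and a path decomposition of width $p$. With weights $(1,1)$ and the interaction $(0,1,1,0,1)$, its partition function is the number of proper $(y+1)$-colorings. Apply Corollary~\ref{cor:sim}(2) and Theorem~\ref{th:lampis}.

(3) Let $H$ be as in (2). We count its proper colorings with the $y+2$ elements of $\Lambda$. A color will be stored as the state of a pair of vertices.

The matrix $\Omega$ is invertible over $\mathbb Q$: row $*$ is $e_0$, row $c$ is $e_0+e_c$ for $1\le c\le y$, and row $0$ consists of ones. Let $n(\alpha)$ be the number of colorings of a pair that have state $\alpha$. Since $y\ge2$, all $n(\alpha)$ are positive.

Order the edges of $H$ as in the proof of Corollary~\ref{cor:sim}(2), so that at most $p+1$ vertices are active at any time. For each edge $e$ and each end $v$, take a pair $O_{v,e}$ of variables with values in $\{0,\dots,y\}$. If $e$ is not the first edge at $v$, take a second pair $I_{v,e}$, and let $e^-$ be the preceding edge at $v$. For a fixed edge $e=uv$, let $\alpha_v,\beta_v$ denote the states of $I_{v,e},O_{v,e}$, and likewise for $u$. Put
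\[
f_e=[\beta_u\ne\beta_v]\,\theta_u\theta_v,\qquad
\theta_v=\begin{cases}
1/n(\beta_v)&\text{if $e$ is first at $v$},\\[2pt]
\dfrac{\Omega^{-1}(\alpha_v,\beta_v)}{n(\alpha_v)\,n(\beta_v)}&\text{otherwise},
\end{cases}
\]
with $\theta_u$ defined in the same way. Apply Lemma~\ref{lem:csp} with $q=y$ to the functions $f_e$. Then join each $O_{v,e^-}$ to $I_{v,e}$ by four \emph{plain} edges with interaction $M$. Call the resulting network $N$.

Fix the colors of the palette and sum over the auxiliary vertices, as in the proof of the lemma. What remains is $\prod_ef_e$, times a factor $\Omega(\beta^-,\alpha)$ for each four plain edges, where $\beta^-$ and $\alpha$ are the states of the pairs they join. Summing over the colorings with given states cancels the denominators $n(\cdot)$. Summing over each $\alpha$ gives
\[
\sum_\alpha\Omega(\beta^-,\alpha)\,\Omega^{-1}(\alpha,\beta)=[\beta^-=\beta].
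\]
So all pairs $O_{v,e}$ of a vertex $v$ have the same state, and adjacent vertices have different states. Hence $Z(N)/y!$ is the number of proper $(y+2)$-colorings of $H$.

Every vertex of $N$ meets an edge that is not plain. Change its weight to $\omega$ and compensate on one such edge. Apply Theorem~\ref{th:sim} to all edges that are not plain. This writes $Z(N)$ as a linear combination of polynomially many values $Q(G_i;x,y)$.

It remains to give a $(p+O(1))$-expression for $G_i$. First build the palette, with $y$ permanent labels, and the gadgets between its vertices. Then process the edges of $H$ in order. Between steps, the latest pair $O_{v,e}$ of each active vertex $v$ has one label of its own. All other vertices outside the palette share a label that receives no further edges.

In the step for $e$, create its boundedly many variables and auxiliary vertices with private temporary labels. Add the plain edges by joining label classes. Build the gadgets one at a time along their path decompositions, using $O(1)$ further labels. Finally, relabel to restore the condition above. Theorem~\ref{th:lampis} with $q=y+2$ completes the proof.
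\end{proof}

\begin{remark}
It is stated without proof in \cite[Section 9.2]{TAM} that $Q$ admits an algorithm singly exponential in the tree-width. This is correct for each fixed nonnegative integer $y$. By Theorem~\ref{th:lower}(1), such an algorithm for the whole polynomial would refute pw-SETH.
\end{remark}

\section{Conclusions and Open Problems}\label{se:conclu}

The exceptional set in the Difficult Point Property of $Q$ consists of the three lines on which $Q$ depends only on the number of vertices. It stays the same on $\cP_g$ and on $L(\cP_g)$. The degree bound three cannot be lowered, since graphs of maximum degree two have bounded tree-width. Under pw-SETH, a hard point admits an algorithm singly exponential in tree-width or clique-width exactly when $y$ is an integer at least two.

Our reductions need the freedom to choose the lengths of subdivided edges. At $(x,y)=(-1,2)$ we have $T^4=I$ in model (V). So if each edge of a connected graph $G$ is replaced by a path of length four, the value of $Q$ at this point is simply $1+2(-1)^{|V(G)|-|E(G)|}$.

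\begin{problem}
For a fixed $\ell\ge2$, at which points is $Q$ hard on the graphs obtained by replacing every edge of a graph with a path of length exactly $\ell$?
\end{problem}

The palette of Lemma~\ref{lem:csp} is a clique, so Theorem~\ref{th:lower} says nothing about planar graphs.

\begin{problem}
What is the optimal dependence on tree-width for evaluating $Q(-;x,y)$ on planar graphs?
\end{problem}

\end{document}
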